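\documentclass{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Ad}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frakD}{\mathfrak{D}}
\newcommand{\frakp}{\mathfrak{p}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Sums of algebraic dilates: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Conlon and Lim that, for algebraic $\lambda_1,\ldots,\lambda_k$, every finite $A\subset\CC$ satisfies
$$|A+\lambda_1\cdot A+\dots+\lambda_k\cdot A|\geq H(\lambda_1,\ldots,\lambda_k)|A|-o(|A|)$$
with the optimal constant $H(\lambda_1,\ldots,\lambda_k)$. A volume comparison in the adeles gives the inequality with no error term once a fixed finite set is added to the sum, and a double count then removes this set. No form of Freiman's theorem is needed. If the classical form of that theorem is allowed, the same argument improves the error term to $O(|A|\log\log|A|/\log|A|)$.
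\end{abstract}

\section{Introduction}

Given complex numbers $\lambda_1,\dots,\lambda_k$ and a finite set $A\subset\CC$, write
\[A+\lambda_1\cdot A+\cdots+\lambda_k\cdot A:=\{a_0+\lambda_1a_1+\cdots+\lambda_ka_k : a_0,\dots,a_k\in A\}.\]
How small this sum of dilates can be depends on the arithmetic of the coefficients. In the rational case, Bukh~\cite{B08} found the minimum up to an error of $o(|A|)$, and this error was reduced to a constant by Balog and Shakan~\cite{BS14} for $k=1$ and by Shakan~\cite{S16} for all $k$. A transcendental coefficient forces superlinear growth, as shown by Konyagin and \L aba~\cite{KL06} and, in an essentially sharp form for $k=1$, by Conlon and Lim~\cite{CL22}.

For a single algebraic number $\lambda$, Krachun and Petrov~\cite{KP23} conjectured the value of the best constant and confirmed it for $\lambda=\sqrt2$. The case of real roots of positive rationals was settled by Conlon and Lim~\cite{CL23} and that of algebraic integers by Krachun and Petrov~\cite{KP24}. Conlon and Lim~\cite{CL25} then solved the problem completely, for any number of summands.

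To describe their constant, let $K=\QQ(\lambda_1,\dots,\lambda_k)$ have degree $d$, ring of integers $\cO_K$ and embeddings $\sigma_1,\dots,\sigma_d:K\to\CC$. Let $\frakD$ be the \emph{denominator ideal}, which consists of those $x\in\cO_K$ with $x\lambda_l\in\cO_K$ for every $l$, and put
\[H(\lambda_1,\dots,\lambda_k):=[\cO_K:\frakD]\prod_{i=1}^d\bigl(1+|\sigma_i(\lambda_1)|+\cdots+|\sigma_i(\lambda_k)|\bigr).\]
The purpose of this paper is to give a much simpler proof of the main result of~\cite{CL25}.

\begin{thm}[Conlon--Lim]\label{thm:main}
Let $\lambda_1,\dots,\lambda_k$ be algebraic numbers. Then every finite $A\subset\CC$ satisfies
\[|A+\lambda_1\cdot A+\cdots+\lambda_k\cdot A|\geq H(\lambda_1,\ldots,\lambda_k)|A|-o(|A|).\]
\end{thm}

The original proof develops versions over $\cO_K$ of the theorems of Minkowski, John and Freiman in order to model $A$ by a dense subset of a box. It then treats such subsets by means of lattice densities and a regularity lemma for flags of ideals. In more recent work, Yan~\cite{Y26} gives a shorter route to the box model, still through Freiman's theorem, and proves a Brunn--Minkowski-type bound for sums of linear transformations with the optimal error term. For algebraic dilates, however, the constant in that bound is in general smaller than $H(\lambda_1,\dots,\lambda_k)$.

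Our proof works with $A$ as it is given and uses no structure theorem. Apart from textbook facts about number fields, it relies only on the Brunn--Minkowski inequality in dimensions one and two and on the Pl\"unnecke--Ruzsa inequality.

\subsection{A sketch of the proof}

Write $S(A)$ for the sum of dilates and $H$ for the constant. It is enough to consider subsets of $K$, for which the argument has three steps:
\begin{enumerate}
\item There is a fixed finite set $F$ such that $|S(B)+F|\geq H|B|$ for \emph{every} finite $B\subset K$.
\item If $A$ is large and $|S(A)|\leq H|A|$, then $A-A$ contains a dilate of any prescribed finite set.
\item Applying Step 1 to the level sets of a smoothed version of $A$ removes $F$.
\end{enumerate}

All of the number theory is in Step 1. The constant $H$ is a product of local factors, one for each place of $K$. Each factor comes from a volume inequality in the corresponding completion, which is Brunn--Minkowski at an infinite place and trivial at a finite one. These inequalities multiply, so we obtain Step 1 by thickening each point of $B$ to a fundamental domain for $K$ in its adeles. In particular, the factor $[\cO_K:\frakD]$, for which lattice densities were introduced in~\cite{CL25}, needs no separate treatment. The thickening is an adelic form of the device by which Green and Tao~\cite{GT06} bound $|A+B+\{0,1\}^d|$ for $A,B\subset\ZZ^d$.

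Step 2 adapts a pigeonhole argument that Croot, Ruzsa and Schoen~\cite{CRS07} used to find progressions in sumsets. It replaces Freiman's theorem. After dilating $A$, it gives a long chain of boxes $T_0\subseteq\dots\subseteq T_m\subseteq A-A$, each much larger than the last. Since $|A+T_m|=O(|A|)$, the sets $A+T_j$ and $A+T_{j+1}$ are almost equal for some $j$.

In Step 3, we convolve $A$ with the larger box $T_{j+1}$. Almost all of the resulting mass lies in $A+T_j$, and translation by $S(T_j)+F$ hardly moves $T_{j+1}$, so the extra summand costs almost nothing. Two ideas here come from the treatment of dense subsets of a box by Krachun and Petrov~\cite{KP24}: choosing a scale by pigeonholing, and observing that the sumset is locally at least as dense as $A$.

\subsection{Notation}

Deleting a zero coefficient changes neither side of Theorem~\ref{thm:main}, and the theorem is trivial if no coefficient remains. We therefore assume that $k\geq1$ and that every $\lambda_l$ is non-zero. We also adopt the following conventions:
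\begin{itemize}
\item $\lambda_0:=1$ and $H:=H(\lambda_1,\dots,\lambda_k)$.
\item For a subset $X$ of a $K$-vector space and $\xi\in K$, we write $\xi\cdot X:=\{\xi x:x\in X\}$ and $S(X):=\lambda_0\cdot X+\lambda_1\cdot X+\cdots+\lambda_k\cdot X$.
\item All constants, including those implicit in $O(\cdot)$ and $\ll$, may depend on $\lambda_1,\dots,\lambda_k$, but never on $A$.
\end{itemize}

\subsection{Organisation of the paper}

Sections~\ref{sec:cts}, \ref{sec:patterns} and~\ref{sec:removal} carry out the three steps in order and together form the whole proof of Theorem~\ref{thm:main}. In Section~\ref{sec:conc}, we improve the error term and recall why the constant is optimal.

\section{The continuous version}\label{sec:cts}

In this section, we prove a volume inequality in products of completions of $K$ and deduce Step 1 from it. We begin by factorising $H$.

For each place $v$ of $K$, let $K_v$ be the completion of $K$ at $v$. If $v$ is infinite, given by an embedding $\sigma$, then $K_v$ is $\RR$ or $\CC$. We let $d_v$ be its real dimension and $\mu_v$ its Lebesgue measure. If $v$ is finite, given by a prime ideal $\frakp$ with valuation $\nu_\frakp$, we let $\cO_v$ be the valuation ring of $K_v$ and $\mu_v$ the Haar measure with $\mu_v(\cO_v)=1$. Multiplication by $x\neq0$ then scales $\mu_v$ by $|x|_v:=[\cO_K:\frakp]^{-\nu_\frakp(x)}$. Define
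\[H_v:=\begin{cases}\bigl(|\sigma(\lambda_0)|+\cdots+|\sigma(\lambda_k)|\bigr)^{d_v}&\text{if $v$ is infinite,}\\[2pt]
\max(|\lambda_0|_v,\dots,|\lambda_k|_v)&\text{if $v$ is finite.}\end{cases}\]
Since $\frakD=\bigcap_{l=0}^k\lambda_l^{-1}\cO_K$, we have $\nu_\frakp(\frakD)=\max_{0\le l\le k}(-\nu_\frakp(\lambda_l))$, so the product of $H_v$ over the finite places is $[\cO_K:\frakD]$. Each infinite place accounts for $d_v$ embeddings. Hence,
\begin{equation}\label{eqn:product}
H=\prod_vH_v.
\end{equation}

For a finite non-empty set $V$ of places, let $K_V:=\prod_{v\in V}K_v$, with the product measure $\mu_V$ and with $K$ acting coordinatewise. When $V$ is the set of infinite places, the next lemma is due to Krachun and Petrov~\cite{KP23} for $k=1$ and to Conlon and Lim~\cite{CL25} in general. In place of symmetrisation, we use the level-set argument familiar from the proof of the Pr\'ekopa--Leindler inequality (see~\cite{G02}).

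\begin{lem}\label{lem:cts}
Every compact $E\subset K_V$ satisfies
\[\mu_V(S(E))\geq\Bigl(\prod_{v\in V}H_v\Bigr)\mu_V(E).\]
\end{lem}

\begin{proof}
We first note that if $E_0,\dots,E_k\subset K_v$ are compact sets, each of measure at least $s>0$, then
\begin{equation}\label{eqn:local}
\mu_v(\lambda_0\cdot E_0+\cdots+\lambda_k\cdot E_k)\geq H_vs.
\end{equation}
For finite $v$, this holds because the sum contains a translate of each $\lambda_l\cdot E_l$. For infinite $v$, it follows from the Brunn--Minkowski inequality~\cite{G02}, which gives
\[\mu_v\Bigl(\sum_l\lambda_l\cdot E_l\Bigr)^{1/d_v}\geq\sum_l\mu_v(\lambda_l\cdot E_l)^{1/d_v}\geq\sum_l|\sigma(\lambda_l)|\,s^{1/d_v}.\]

We now induct on $|V|$, the case $|V|=1$ being covered by~\eqref{eqn:local}. Suppose that $|V|>1$, pick $v\in V$ and let $V'=V\setminus\{v\}$. For $x\in K_{V'}$, let $E_x\subset K_v$ be the fibre of $E$ above $x$, and define $S(E)_x$ likewise. For $s>0$, put
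\[X_s:=\{x\in K_{V'}:\mu_v(E_x)\geq s\},\qquad Y_s:=\{y\in K_{V'}:\mu_v(S(E)_y)\geq H_vs\}.\]
These sets are compact. Indeed, an open set containing one fibre of a compact set also contains all nearby fibres, so the measure of the fibre is upper semicontinuous.

If $x_0,\dots,x_k\in X_s$, then the fibre of $S(E)$ above $\sum_l\lambda_lx_l$ contains $\sum_l\lambda_l\cdot E_{x_l}$. By~\eqref{eqn:local}, this means that $S(X_s)\subseteq Y_s$. Fubini's theorem and the induction hypothesis now give
\[\mu_V(S(E))=H_v\int_0^\infty\mu_{V'}(Y_s)\,ds\geq H_v\Bigl(\prod_{w\in V'}H_w\Bigr)\int_0^\infty\mu_{V'}(X_s)\,ds,\]
and the last integral is $\mu_V(E)$.
\end{proof}

To return to finite sets, we use the ring of adeles $\Ad$. This consists of all $(x_v)\in\prod_vK_v$ such that $x_v\in\cO_v$ at all but finitely many finite places. It carries the Haar measure $\mu=\prod_v\mu_v$ and contains $K$ diagonally. Recall that $\cO_K$ is a lattice in $\prod_{v\text{ infinite}}K_v\cong\RR^d$. Let $\Pi$ be the closed parallelepiped spanned by a basis of this lattice and set
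\[\Omega:=\Pi\times\prod_{v\text{ finite}}\cO_v,\]
so that $0<\mu(\Omega)<\infty$. We need the standard fact~\cite[Section~4.1]{T67} that \emph{the translates $\xi+\Omega$ with $\xi\in K$ cover $\Ad$ and meet one another in null sets}. To see this, note that, by the Chinese remainder theorem, any adele can be made integral at all finite places by subtracting an element of $K$. That element is unique modulo $\cO_K$, and the translates of $\Pi$ by $\cO_K$ tile $\RR^d$.

\begin{prop}\label{prop:extra}
There is a finite set $F\subset K$ with $0\in F$ such that
\[|S(B)+F|\geq H|B|\]
for every finite $B\subset K$.
\end{prop}

\begin{proof}
Let $F:=K\cap(S(\Omega)-\Omega)$. Then $0\in F$ and, since $K+\Omega=\Ad$, we have $S(\Omega)\subseteq F+\Omega$. Looking at the finite places shows that $F$ lies in the lattice $\frakD^{-1}$, while looking at the infinite places shows that it lies in the bounded set $S(\Pi)-\Pi$. Thus, $F$ is finite.

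Given $B$, let $V$ consist of the infinite places and the finitely many finite places at which some $\lambda_l$ or some element of $B$ is not integral. Then $H_v=1$ for $v\notin V$ and there is a compact $E\subset K_V$ such that
\[B+\Omega=E\times\prod_{v\notin V}\cO_v\qquad\text{and}\qquad S(B+\Omega)=S(E)\times\prod_{v\notin V}\cO_v.\]
Moreover, $S(B+\Omega)=S(B)+S(\Omega)\subseteq S(B)+F+\Omega$. By Lemma~\ref{lem:cts} and~\eqref{eqn:product},
\[|S(B)+F|\,\mu(\Omega)\geq\mu(S(B+\Omega))\geq H\mu(B+\Omega)=H|B|\,\mu(\Omega).\qedhere\]
\end{proof}

We fix this set $F$ for the rest of the paper.

\section{Patterns in the difference set}\label{sec:patterns}

We now turn to Step 2. The Pl\"unnecke--Ruzsa inequality (see~\cite[Corollary~6.29]{TV06} or, for a short proof,~\cite{P12}) states that if $X$ and $Y$ are finite non-empty subsets of an abelian group with $|X+Y|\leq c|X|$, then any signed sum $\pm Y\pm\cdots\pm Y$ with $h$ terms has size at most $c^h|X|$. Taking $Y=Y_1\cup\dots\cup Y_h$, we see that
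\begin{equation}\label{eqn:PR}
|X+Y_i|\leq c|X|\ \text{ for }i=1,\dots,h\quad\Longrightarrow\quad|\pm Y_1\pm\cdots\pm Y_h|\leq(hc)^h|X|.
\end{equation}
The following consequence is of a kind that is standard in sum-product theory (compare~\cite[Section~2.8]{TV06}).

\begin{lem}\label{lem:field}
There are constants $C_\xi$, one for each $\xi\in K$, such that every finite non-empty $A\subset K$ with $|S(A)|\leq H|A|$ satisfies
\[|A+A-A|\leq H^3|A|\qquad\text{and}\qquad|A+\xi\cdot A|\leq C_\xi|A|.\]
\end{lem}

\begin{proof}
For $1\leq l\leq k$, the set $S(A)$ contains a translate of $A+\lambda_l\cdot A$, so $|A+\lambda_l\cdot A|\leq H|A|$. The first bound is then the Pl\"unnecke--Ruzsa inequality with $X=\lambda_1\cdot A$ and $Y=A$.

Let $R$ be the set of $\xi\in K$ for which a suitable constant $C_\xi$ exists. By the above, $R$ contains $0,1,\lambda_1,\dots,\lambda_k$, so it is enough to show that $R$ is a field. Let $\xi,\eta\in R$. Applying~\eqref{eqn:PR} with $X=A$ bounds $|A+\xi\cdot A-\eta\cdot A|/|A|$, so $\xi-\eta\in R$. Now suppose that $\xi\neq0$. Applying~\eqref{eqn:PR} with $X=\xi\cdot A$, $Y_1=A$ and $Y_2=\xi\eta\cdot A$ shows that $\xi\eta\in R$. Finally, $\xi^{-1}\in R$ because $|A+\xi^{-1}\cdot A|=|\xi\cdot A+A|$.
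\end{proof}

With these bounds, the argument of Croot, Ruzsa and Schoen~\cite{CRS07} finds any finite pattern in $A-A$.

\begin{lem}\label{lem:pattern}
Let $T,A\subset K$ be finite non-empty sets with $|S(A)|\leq H|A|$ and $|A|>\prod_{\xi\in T}C_\xi$. Then $t\cdot T\subseteq A-A$ for some non-zero $t\in K$.
\end{lem}

\begin{proof}
Consider the map
\[A\times A^T\to\prod_{\xi\in T}(A+\xi\cdot A),\qquad\bigl(b,(a_\xi)_{\xi\in T}\bigr)\mapsto(a_\xi+\xi b)_{\xi\in T}.\]
Its domain has $|A|^{|T|+1}$ elements and, by Lemma~\ref{lem:field}, its codomain has fewer. Hence, there are distinct points $(b,(a_\xi))$ and $(b',(a'_\xi))$ with $\xi(b-b')=a'_\xi-a_\xi$ for all $\xi\in T$. If $b=b'$, the two points would coincide, so we may take $t=b-b'$.
\end{proof}

\section{Removing the extra summand}\label{sec:removal}

The last ingredient is a double count, which moves the summand $F$ of Proposition~\ref{prop:extra} from $S(A)$ to an auxiliary set $T$ that we are free to choose.

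\begin{lem}\label{lem:count}
If $A,T,U\subset K$ are finite sets with $0\in U$, then
\[|S(A)|\,|T+S(U)+F|\geq H|T|\bigl(|A|-|(A+T)\setminus(A+U)|\bigr).\]
\end{lem}

\begin{proof}
Put $W:=T+S(U)+F$. Let $f(x)$ be the number of pairs in $A\times T$ with sum $x$ and $g(y)$ the number of pairs in $S(A)\times W$ with sum $y$. For each positive integer $s$, let
\[B_s:=\{x\in A+U:f(x)\geq s\}.\]

We claim that $g(y)\geq s$ for all $y\in S(B_s)+F$. Write $y=x_0+\sum_{l=1}^k\lambda_lx_l+z$ with $x_0,\dots,x_k\in B_s$ and $z\in F$. For $1\leq l\leq k$, fix $a_l\in A$ and $u_l\in U$ with $x_l=a_l+u_l$. There are at least $s$ pairs $(a,\tau)\in A\times T$ with $a+\tau=x_0$, and each gives a different representation
\[y=\Bigl(a+\sum_{l=1}^k\lambda_la_l\Bigr)+\Bigl(\tau+\sum_{l=1}^k\lambda_lu_l+z\Bigr)\]
with the first term in $S(A)$ and the second in $W$. This proves the claim.

Applying Proposition~\ref{prop:extra} to each $B_s$, we obtain
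\[|S(A)|\,|W|=\sum_yg(y)\geq\sum_{s\geq1}|S(B_s)+F|\geq H\sum_{s\geq1}|B_s|=H\sum_{x\in A+U}f(x).\]
The function $f$ has total sum $|A||T|$, vanishes outside $A+T$ and never exceeds $|T|$. The last sum is therefore at least $|A||T|-|T|\,|(A+T)\setminus(A+U)|$, as required.
\end{proof}

It only remains to choose $T$ and $U$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As in~\cite{KP23,CL25}, we may assume that $A\subset K$. Indeed, since $K$ is infinite, some $K$-linear map $\phi$ from the $K$-span of $A$ to $K$ is injective on $A$, and $|S(\phi(A))|=|\phi(S(A))|\leq|S(A)|$. We may also assume that $|S(A)|\leq H|A|$.

Fix a positive integer $m$. Independently of $A$, choose finite sets $\{0\}=T_0\subseteq T_1\subseteq\dots\subseteq T_m\subset K$ such that
\begin{equation}\label{eqn:chain}
|T_{j+1}+S(T_j)+F|\leq\Bigl(1+\frac1m\Bigr)|T_{j+1}|\qquad\text{for }0\leq j<m.
\end{equation}
To do this, given $T_j$, pick a $\QQ$-basis of $K$ in which all elements of $T_j$ and $S(T_j)+F$ have integer coordinates. In these coordinates, we may take $T_{j+1}=\{-r,\dots,r\}^d$ for any sufficiently large $r$.

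If $|A|$ is sufficiently large in terms of $m$, then Lemma~\ref{lem:pattern} gives $t\neq0$ with $t\cdot T_m\subseteq A-A$. Replacing $A$ by $t^{-1}\cdot A$ changes neither $|A|$ nor $|S(A)|$, so we may suppose that $T_m\subseteq A-A$. Then
\[A+T_0\subseteq A+T_1\subseteq\dots\subseteq A+T_m\subseteq A+A-A.\]
By Lemma~\ref{lem:field}, there is therefore some $j<m$ with $|(A+T_{j+1})\setminus(A+T_j)|\leq H^3|A|/m$. Applying Lemma~\ref{lem:count} with $T=T_{j+1}$ and $U=T_j$ and using~\eqref{eqn:chain}, we conclude that
\[|S(A)|\geq\frac{1-H^3/m}{1+1/m}\,H|A|.\]
Since $m$ may be taken arbitrarily large, the theorem follows.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\noindent
{\bf Lower-order terms.}
Conlon and Lim~\cite{CL25} note that their proof gives the error term $O(|A|/\sqrt{\log_{(k)}|A|})$, with $\log_{(k)}$ the $k$-fold iterated logarithm. We used Lemma~\ref{lem:pattern} only to arrange that $|A+T_m|\ll|A|$. Using Freiman's theorem for this purpose instead allows a longer chain and gives a better bound for every $k$.

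\begin{prop}\label{prop:error}
Every finite $A\subset\CC$ with $|A|\geq3$ satisfies
\[|S(A)|\geq H|A|-O\Bigl(\frac{|A|\log\log|A|}{\log|A|}\Bigr).\]
\end{prop}

\begin{proof}
We may again assume that $A\subset K$ is large and that $|S(A)|\leq H|A|$, so that $|A+A|\ll|A|$. Freiman's theorem~\cite[Theorem~5.33]{TV06} says that a finite subset $A$ of a torsion-free abelian group with $|A+A|\leq C|A|$ lies in a proper generalised arithmetic progression $P$ of dimension $O_C(1)$ and size $O_C(|A|)$. The longest side of $P$ has $L\geq|A|^c$ terms for some constant $c>0$ and, after dilating $A$, we may assume that its common difference is $1$. If $I=\{-L,\dots,L\}$, then three translates of $P$ cover $A+I$, so $|A+I|\ll|A|$.

Fix a $\ZZ$-basis $e_1,\dots,e_d$ of $\cO_K$ and let $Q(r):=\{\sum_in_ie_i:n_i\in\ZZ,\ |n_i|\leq r\}$. By Lemma~\ref{lem:field} and~\eqref{eqn:PR} with $X=e_i\cdot A$, we have $|A+e_i\cdot I|\ll|A|$ for each $i$. A further application of~\eqref{eqn:PR}, with $X=A$, gives
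\[|A+Q(L)|=|A+e_1\cdot I+\cdots+e_d\cdot I|\ll|A|.\]

Fix a positive integer $q$ such that $q\cdot F\subset\cO_K$ and $q\lambda_l\in\cO_K$ for all $l$. Let $m$ be the largest integer with $m^m\leq L$, so that $m\gg\log|A|/\log\log|A|$ and, as $A$ is large, $m\geq q$. The sets $T_j:=q^{-j}\cdot Q(m^j)$ for $0\leq j\leq m$ are nested and contain $0$. They also satisfy $S(T_j)+F\subseteq q^{-j-1}\cdot Q(Dm^j)$ for a constant $D$ independent of $j$ and $m$. Hence,
\[|T_{j+1}+S(T_j)+F|\leq(1+D/m)^d|T_{j+1}|\qquad\text{for }0\leq j<m.\]
After replacing $A$ by $q^{-m}\cdot A$, we have $|A+T_m|\ll|A|$, so $|(A+T_{j+1})\setminus(A+T_j)|\ll|A|/m$ for some $j<m$. Lemma~\ref{lem:count} now gives $|S(A)|\geq H|A|-O(|A|/m)$.
\end{proof}

It is suggested in~\cite{CL25} that the true error term is $O(|A|^{1-1/d})$. Our argument pigeonholes over at most logarithmically many scales, so a further idea would be needed to obtain any power saving.

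\vspace{3mm}
\noindent
{\bf Sharpness.}
For completeness, we recall the construction from~\cite{KP23,CL25} showing that $H$ cannot be increased. Let $A$ be the set of $x\in\frakD$ with $|\sigma_i(x)|\leq r$ for all $i$. Every $y\in S(A)$ lies in $\cO_K$ and satisfies $|\sigma_i(y)|\leq r\sum_{l=0}^k|\sigma_i(\lambda_l)|$ for all $i$. The second of these two convex regions has $\prod_i\sum_l|\sigma_i(\lambda_l)|$ times the volume of the first, and the lattice $\cO_K$ is $[\cO_K:\frakD]$ times as dense as $\frakD$. Counting lattice points gives $|S(A)|\leq(H+o(1))|A|$ as $r\to\infty$.

\end{document}
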